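\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\pagestyle{plain}
\title{Electrostatic Skeletons in Space:\\ A Criterion for Existence and the Failure of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electrostatic skeleton of a compact set $K\subseteq\R^n$ is a positive measure on $K$ that has the equilibrium potential outside $K$ and whose support is nowhere dense and does not separate space. For $n\geq3$ we characterize the regular compact sets that have one. In particular, a convex body has a skeleton as soon as its boundary contains one flat piece. We also show that a set with interior points has either no skeleton or uncountably many, so the known uniqueness statement for simplices needs an extra hypothesis, which we supply. Finally, every polyhedron in $\R^n$, $n\geq3$, carries a measure that satisfies the axioms of a mother body, except that its support has arbitrarily small volume instead of volume zero.
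\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Introduction}
Let $n\geq3$. The \textit{Newtonian potential} of a finite measure $\mu$ with compact support is
\[
U^\mu(x)=\kappa_n\int|x-y|^{2-n}\,d\mu(y),
\]
where $\kappa_n$ is chosen so that $-\Delta U^\mu=\mu$. Throughout, $K\subseteq\R^n$ is a compact set whose complement is connected and regular for the Dirichlet problem. We write $\mu_E$ for its equilibrium measure and $U=U^{\mu_E}$. Thus $U$ is continuous, $U=1$ on $K$, and $U<1$ elsewhere. We use the definition of Lundberg and Ramachandran \cite{LR,ELR}, whose planar form also appears in \cite{SS}.

\begin{quote}
\textbf{Definition.} An \textit{electrostatic skeleton} of $K$ is a positive measure $\mu$ with closed support $S\subseteq K$ such that $U^\mu=U$ outside $K$, the set $S$ has empty interior, and $\R^n\setminus S$ is connected.
\end{quote}

Which sets have a skeleton? The problem goes back to Saff, who was led to it by the zeros of Bergman polynomials. He conjectured existence for convex plane regions bounded by segments and circular arcs \cite{SS}. Lundberg and Totik \cite{LT} treated regular polygons. Lundberg and Ramachandran \cite{LR} constructed a skeleton for every simplex by reflecting the potential in its facets, and stated that it is unique. Huang \cite{Huang} recently treated symmetric convex quadrilaterals, and convex polygons that satisfy a strict descent condition. For $n\geq3$, the examples given in \cite{ELR} are simplices, ellipsoids and level sets of finitely many positive point charges.

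We answer the question in every dimension $n\geq3$. The answer depends on a feature of space that the plane lacks: a segment is a polar set. One can therefore remove the charge from a very thin tunnel around a segment while changing the potential very little in the mean.

\subsection{Geometric Results}
We say that $K$ has a \textit{face} if there is an open half-space or ball $D$ such that $K\subseteq\overline D$, and $K$ coincides with $\overline D$ near some point of $\partial D$.

\begin{theorem}\label{thm:face}
Let $K\subseteq\R^n$, $n\geq3$, be a convex body, or the closure of a bounded $C^2$ domain with connected exterior. If $K$ has a face, then it has an electrostatic skeleton.
\end{theorem}

This covers convex polytopes, finite cylinders and cones, and lenses. More surprisingly, the face may be arbitrarily small and the rest of the boundary nowhere analytic. The corresponding planar statement is false (Proposition~\ref{prop:plane}).

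The definition allows $S$ to have positive volume $|S|$. When the boundary consists of finitely many faces, this volume can be made small.

\begin{theorem}\label{thm:small}
Let $K\subseteq\R^n$, $n\geq3$, be a convex body that is an intersection of finitely many closed balls and half-spaces. For every $\varepsilon>0$ it has an electrostatic skeleton with $|S|<\varepsilon$.
\end{theorem}

The same construction applies to the potential $U^\Omega$ of Lebesgue measure on a domain $\Omega$. By a \textit{polyhedron} we mean a domain that is the interior of a finite union of convex $n$-dimensional polytopes.

\begin{theorem}\label{thm:mother}
Let $\Omega\subseteq\R^n$, $n\geq3$, be a polyhedron and let $\varepsilon>0$. There is a positive measure $\mu$ with nowhere dense support $S\subseteq\overline\Omega$ such that
\begin{enumerate}[(a)]
\item $U^\mu\geq U^\Omega$ everywhere, with equality outside $\Omega$,
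\item every component of $\R^n\setminus S$ meets $\R^n\setminus\overline\Omega$,
\item $|S|<\varepsilon$.
\end{enumerate}
\end{theorem}

With $|S|=0$ in place of (c), these are Gustafsson's axioms for a \textit{mother body}. Mother bodies exist for convex polyhedra \cite{G} and for all polygons \cite{GS}. We have not been able to decide whether $|S|=0$ can be achieved for every polyhedron.

\subsection{Structural Results}\label{sec:structural}
Let $\Omega$ be the interior of $K$ and let $\Omega_1,\Omega_2,\dots$ be its components. Fix points $a_j\in\Omega_j$. Let $\omega_j$ be the harmonic measure of $\Omega_j$ at $a_j$, let $g_j$ be the Green's function of $\Omega_j$ with pole $a_j$, extended by zero, and put
\[
\gamma_j=\min(g_j,1).
\]

\begin{definition}\label{def:conditions}
The set $K$ satisfies the \textit{domination condition} if there are constants $c_j>0$ such that
\begin{equation}\tag{A}\label{A}
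\mu_E\geq c_j\,\omega_j\qquad\text{for every }j.
\end{equation}
It satisfies the \textit{continuation condition} if $U|_{\R^n\setminus K}$ extends to a harmonic function $h$ on some connected, dense, open set $G\supseteq\R^n\setminus K$, and there are constants $c_j>0$ such that
\begin{equation}\tag{B}\label{B}
h\geq1+c_j\gamma_j\quad\text{on }G\cap\Omega_j\qquad\text{for every }j.
\end{equation}
\end{definition}

The continuation condition asks for no relation between the values of $h$ on different sides of $\partial G$. The function $h$ may jump there, and it need not be the potential of any measure. Domination is automatic for convex bodies and for $C^2$ bodies (Lemma~\ref{lem:ball}).

\begin{theorem}[Main Result]\label{thm:main}
Let $n\geq3$. The set $K$ has an electrostatic skeleton if and only if it satisfies the domination and continuation conditions. If it does and $\Omega\neq\emptyset$, then it has uncountably many skeletons, and $|\Omega\setminus S|$ can be made arbitrarily small.
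\end{theorem}

The lower bound in \eqref{B} cannot be omitted. For $e\neq0$, consider a large, nearly spherical level surface of $|x|^{2-n}-\frac12|x-e|^{2-n}$. The equilibrium potential of the body that it bounds continues to $\R^n\setminus\{0,e\}$. It is negative near $e$, so this body has no skeleton.

By Theorem~\ref{thm:main}, even a ball or a simplex has uncountably many skeletons. The uniqueness assertion of \cite{LR,ELR} therefore fails for $n\geq3$ as stated. The argument in \cite[Proposition~1]{ELR} identifies the potential on the dense set $K\setminus S$ and then passes to all of $K$, but the potential may be discontinuous on $S$. The existence proof is unaffected, and we show that uniqueness does hold among skeletons with $|S|=0$ (Proposition~\ref{prop:null}).

Our results do not characterize the sets that have a skeleton of volume zero, and they do not address Eremenko's conjecture on convex polygons as discussed in \cite{Huang}.

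\section{Preliminary}

\subsection{Newtonian Potential and Green's Function}
We use the following standard facts, for which see \cite{AG}.
\begin{enumerate}[(i)]
\item A superharmonic function lies in $W^{1,1}_{\mathrm{loc}}$, and at every point it is the limit of its averages over small balls.
\item A continuous function that is superharmonic off a closed polar set is superharmonic. Spheres and affine subspaces of dimension at most $n-2$ are polar.
\item We have $g_j=U^{\delta_{a_j}}-U^{\omega_j}$ outside a polar subset of $\partial\Omega_j$.
\item Every positive superharmonic function on $\Omega_j$ is at least a positive multiple of $\gamma_j$.
\item (Domination principle.) If a bounded Green potential is at most a positive superharmonic function on the support of its measure, then the same inequality holds on the whole domain.
\end{enumerate}

We say that $s$ \textit{touches $f$ from above} at $x$ if $f\leq s$ near $x$ and $f(x)=s(x)$.

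\begin{lemma}\label{lem:touch}
A lower semicontinuous function $f>-\infty$ is superharmonic if, at each point, it is touched from above by a function that is superharmonic near that point.
\end{lemma}

\begin{proof}
The average of $f$ over a small ball centered at $x$ is at most that of $s$, which is at most $s(x)=f(x)$.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $V$ be superharmonic on $\R^n$ and equal to $U$ outside $K$. Then $V=U^\mu$ for the positive measure $\mu=-\Delta V$ on $K$. Moreover $V\geq1$ on $K$ and $V=1$ on $\partial K$.
\end{lemma}

\begin{proof}
By the Riesz decomposition, $V$ is the sum of $U^\mu$ and an entire harmonic function. The latter tends to $0$ at infinity, so it vanishes. For $0<t<1$, the bounded open set $\{U>t\}$ contains $K$, and $V=t$ on its boundary. Hence $V\geq t$ on $K$, and so $V\geq1$ there. Every point of $\partial K$ is a limit of exterior points, so lower semicontinuity gives $V\leq1$ on $\partial K$.
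\end{proof}

\begin{lemma}\label{lem:glue}
For $c>0$, we have $\mu_E\geq c\,\omega_j$ if and only if $U+cg_j$ is superharmonic on $\R^n$.
\end{lemma}

\begin{proof}
Put $\sigma=\mu_E-c\,\omega_j+c\,\delta_{a_j}$. Then $\sigma\geq0$ exactly when $\mu_E\geq c\,\omega_j$. By (iii), $-\Delta(U+cg_j)=\sigma$, which proves the ``if'' part. If $\sigma\geq0$, then $U^\sigma$ is superharmonic and equals $U+cg_j$ off $\partial K$. On $\partial K$ both functions equal $1$, by Lemma~\ref{lem:extension}.
\end{proof}

\subsection{Reflection in a face}\label{sec:reflection}
Suppose that $D$ defines a face of $K$. If $D$ is a half-space and $x^*$ is the mirror image of $x$ in $\partial D$, set
\[
h_D(x)=2-U(x^*),\qquad x\in D.
\]
If $D=B(a,r)$ and $x^*$ is the inverse of $x$ in $\partial D$, set
\[
h_D(x)=1+\Big(\frac r{|x-a|}\Big)^{n-2}\big(1-U(x^*)\big),\qquad h_D(a)=+\infty.
\]
In both cases $h_D-1$ is positive and superharmonic in $D$, and it is harmonic except at the center of the ball. By the reflection principle, $h_D$ is the harmonic continuation of $U|_{\R^n\setminus K}$ through the face.

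\subsection{Tunnels}
The next proposition is our main tool. It uses the thinness of narrow tubes in space, which is familiar from Lebesgue's spine and from Keldysh's work on the stability of the Dirichlet problem \cite{Kel}.

\begin{proposition}\label{prop:tunnel}
Let $n\geq3$, let $h$ be harmonic on a dense open set $G\subseteq\R^n$, and let $W$ be superharmonic on $\R^n$ with $W\leq h$ on $G$. Suppose that there is an open set $O\subseteq G$ such that
\begin{enumerate}[(1)]
\item $W=h$ on $G\setminus O$,
\item for every open $A\Subset G$ there is $\delta>0$ with $-\Delta W\geq\delta$ on $A\cap O$.
\end{enumerate}
Then there is an integrable function $P:\R^n\to[0,\infty]$, positive on a dense open set, such that for $0<t\leq1$ the function
\[
V_t=\begin{cases}\min(h,\,W+tP)&\text{on }G,\\ W&\text{on }\R^n\setminus G\end{cases}
\]
is superharmonic on $\R^n$ and equals $h$ on a dense open set. In particular $S_t=\supp\Delta V_t$ is nowhere dense. Every component of $\R^n\setminus S_t$ contains a dense subset of some component of $G$. If $G$ is connected, so is $\R^n\setminus S_t$.
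\end{proposition}

\begin{proof}
Let $\sigma_1,\sigma_2,\dots$ be all the nondegenerate closed segments in $G$ with rational endpoints, and let $E$ be their union. For each component $G_0$ of $G$, the set $E\cap G_0$ is connected and dense in $G_0$.

Let $p_k$ be the Newtonian potential of arc length on $\sigma_k$. Since $\int_0^1s^{2-n}\,ds=\infty$, we have $p_k=+\infty$ on all of $\sigma_k$. Choose $\chi_k\in C_c^\infty(G)$ with $\chi_k\geq0$ and $\chi_k=1$ near $\sigma_k$, and put $P_k=\chi_kp_k$. This function is lower semicontinuous and integrable. It is superharmonic near $\sigma_k$. Off $\sigma_k$ it is smooth, and its Laplacian is bounded and vanishes outside $\supp\chi_k$. By (2) we can therefore choose $\varepsilon_k>0$ so small that $\varepsilon_k\|P_k\|_{L^1}\leq2^{-k}$ and
\[
2^{-k}W+t\varepsilon_kP_k\quad\text{is superharmonic in }O\text{ for }0<t\leq1.
\]
Set $P=\sum_k\varepsilon_kP_k$.

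Fix $t$. The function
\[
W^{(m)}=W+t\sum_{k\leq m}\varepsilon_kP_k=2^{-m}W+\sum_{k\leq m}\big(2^{-k}W+t\varepsilon_kP_k\big)
\]
is lower semicontinuous on $\R^n$ and superharmonic in $O$. Let $V^{(m)}=\min(h,W^{(m)})$ on $G$. At a point where $V^{(m)}=h$, it is touched from above by $h$. At any other point of $G$ we have $W\leq W^{(m)}<h$. Such a point lies in $O$ by (1), and there $V^{(m)}$ is touched from above by $W^{(m)}$. Lemma~\ref{lem:touch} shows that $V^{(m)}$ is superharmonic on $G$.

Since $W\leq h$, we have $V^{(m)}=W$ outside a compact subset of $G$. Extended by $W$, it is thus superharmonic on $\R^n$. These functions increase to $V_t$, which is locally integrable because $W\leq V_t\leq W+P$. Hence $V_t$ is superharmonic.

The set $\{x\in G:W+tP>h\}$ is open and contains $E$, and $V_t=h$ on it. So $S_t$ is disjoint from the dense set $E$. Every component of $\R^n\setminus S_t$ meets one of the connected sets $E\cap G_0$, and therefore contains it. If $G$ is connected, there is only one such set.
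\end{proof}

\section{Skeletons of Small Volume}
For Theorems~\ref{thm:small} and \ref{thm:mother} we start, as in \cite{LR} and \cite{G}, from the minimum of the continuations through the faces. Its Riesz measure has support of volume zero, but this support may enclose cells. We will connect the bulk of each cell to the face whose continuation it carries.

\subsection{Joining the cells to the faces}
In this subsection $\Omega\subseteq\R^n$, $n\geq3$, is a bounded domain whose boundary lies in finitely many hyperplanes and spheres. We call $b\in\partial\Omega$ a \textit{smooth point} if, near $b$, the domain $\Omega$ is one side of a hyperplane or sphere.

\begin{lemma}\label{lem:labels}
Let $b_1,\dots,b_m$ be distinct smooth points. Let finitely many disjoint closed balls $Q_i\subseteq\Omega$ be given, each with a label in $\{1,\dots,m\}$. For small $r>0$ there are disjoint domains $E_1,\dots,E_m\subseteq\Omega$, with union dense in $\Omega$, such that $E_j$ contains $\Omega\cap B(b_j,r)$ and all the balls with label $j$.
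\end{lemma}

\begin{proof}
For small $r$, the sets $Q_i$ and $\Omega\cap\overline B(b_j,r)$ have disjoint connected collars in $\Omega$. Removing these sets from $\Omega$ therefore leaves a connected open set. Through it, join each $Q_i$ by a polygonal arc to the set $\Omega\cap\overline B(b_j,r)$ with the same label. Since $n\geq3$, the arcs can be made disjoint by general position. Slightly enlarge the $Q_i$ and cover the arcs with small balls. We obtain domains $N_1,\dots,N_m$ with disjoint closures that contain the required sets, each of which is the intersection of $\Omega$ with a finite union of open balls.

It remains to achieve density. Let $Y$ be the union of the pairwise intersections of the distinct spheres bounding these balls. It has dimension at most $n-2$, so $\Omega\setminus Y$ is connected. Hence every component $C$ of $\Omega\setminus\bigcup_j\overline{N_j}$ has a boundary point $y\in\Omega\setminus Y$. A small ball about $y$ is divided by a single sphere into a part in $C$ and a part in one $N_j$. Add $C$ and this small ball to that $N_j$. Doing this for every $C$ gives disjoint domains that cover $\Omega$, apart from a subset of finitely many spheres.
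\end{proof}

\begin{proposition}\label{prop:small}
Let $F\leq W_0$ be real-valued continuous superharmonic functions on $\R^n$ that agree outside $\Omega$ and are harmonic outside $\overline\Omega$. Assume that
\begin{enumerate}[(1)]
\item $-\Delta F=c$ in $\Omega$ for a constant $c>0$,
\item $W_0=\min(h_1,\dots,h_m)$ in $\Omega$, where the $h_j$ are distinct superharmonic functions on $\Omega$ that are harmonic off a finite set $Z\subseteq\Omega$,
\item for each $j$ there is a smooth point $b_j$ near which $W_0$ is harmonic and, inside $\Omega$, equal to $h_j$.
\end{enumerate}
Then for every $\varepsilon>0$ there is a superharmonic function $V\geq F$, equal to $F$ outside $\Omega$, such that $S=\supp\Delta V$ is nowhere dense, $|S|<\varepsilon$, and every component of $\R^n\setminus S$ meets $\R^n\setminus\overline\Omega$.
\end{proposition}

\begin{proof}
Put $u=W_0-F\geq0$, and let $\nu$ be the restriction of $-\Delta W_0$ to $\Omega$. Then $\Delta u=c-\nu$ in $\Omega$. Let $\Sigma$ be the union of $Z$, the sets $\{h_j=h_k\}$ for $j\neq k$, and the sets $\{h_j=F\}$. It is closed in $\Omega$ and carries $\nu$. By real analyticity it has volume zero.

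Choose finitely many disjoint closed balls $Q_i\subseteq\Omega\setminus\Sigma$ whose union $Q$ satisfies $|\Omega\setminus Q|<\varepsilon$. On each $Q_i$ the function $W_0$ equals a single $h_j$, and we give $Q_i$ the label $j$. Fix $s>0$ so that the closed $3s$-neighborhoods of the $Q_i$ are disjoint and lie in $\Omega\setminus\Sigma$. There $u$ is smooth and positive. Let
\[
A=\{x:s\leq\dist(x,Q)\leq2s\}.
\]

\smallskip
\textit{Step 1: spreading charge over $\Omega\setminus Q$.} Choose $\phi_0\geq0$ equal to $\dist(\cdot,Q)$ where this distance is at most $s$, equal to $u$ where it is at least $2s$, and smooth near $A$. The distance to a ball $\overline B(a,\rho)$ is convex, and outside the ball its Laplacian is $(n-1)/|x-a|$. Hence there are $c_1,C_1>0$ with
\begin{equation}\label{eq:phi0}
\Delta\phi_0\geq c_1\one_{\Omega\setminus Q}-\nu-C_1\one_A\qquad\text{in }\Omega.
\end{equation}

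We now compensate for the last term. Let $\Lambda$ be one of the finitely many components of $\{u>0\}$ that meet $Q$. We have $\nu(\Lambda)>0$, since otherwise $u$ would be positive and subharmonic in $\Lambda$ with zero boundary values. The set $\Lambda\setminus Q$ is connected and $\nu(Q)=0$. So there is a smooth domain $N\Subset\Lambda\setminus Q$ that contains $A\cap\Lambda$ and has $\nu(N)>0$.

Let $p$ be $W_0$ minus the harmonic function on $N$ with the same boundary values. Then $p>0$ and $\Delta p=-\nu$ in $N$, and $p$ vanishes continuously on $\partial N$. Let $q=R^2-|x|^2$, with $R$ so large that $q>0$ on $\overline\Omega$. Choose $\eta>0$, the same for all $\Lambda$, so that $p>\eta q$ on $A\cap\Lambda$. The function $\psi_\Lambda=\max(p-\eta q,0)$ has compact support in $N$, and we extend it by zero. Moreover
\[
\psi_\Lambda-p=\max(-\eta q,-p)
\]
is subharmonic in $N$ and has Laplacian $2n\eta$ near $A\cap\Lambda$. So $\psi=\sum_\Lambda\psi_\Lambda$ satisfies
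\begin{equation}\label{eq:psi}
\Delta\psi\geq2n\eta\one_A-\nu.
\end{equation}

Put $M=C_1/(2n\eta)$ and $\phi=\phi_0+M\psi$. Then $\phi=0$ on $Q$, and $\phi=u$ outside a compact subset of $\{u>0\}$. In particular $0\leq\phi\leq C_2u$ for some $C_2$. Let $W=W_0-\delta\phi$, where $\delta>0$ satisfies $\delta C_2\leq1$ and $\delta(1+M)\leq1$. Then $F\leq W\leq W_0$, and \eqref{eq:phi0} and \eqref{eq:psi} give
\begin{equation}\label{eq:strict}
-\Delta W\geq\delta c_1\one_{\Omega\setminus Q}\qquad\text{in }\Omega.
\end{equation}
Outside a compact subset of $\Omega$ we have $W=(1-\delta)W_0+\delta F$. Thus $W$ is superharmonic on $\R^n$.

\smallskip
\textit{Step 2: digging the tunnels.} The points $b_j$ are distinct because the $h_j$ are. Take $E_j$ and a small $r$ from Lemma~\ref{lem:labels}, and set
\[
G=(\R^n\setminus\overline\Omega)\cup\bigcup_jB(b_j,r)\cup\bigcup_j(E_j\setminus Z).
\]
This set is open and dense, and each of its components meets $\R^n\setminus\overline\Omega$. Define $h=W_0$ on $G\setminus\Omega$ and $h=h_j$ on $E_j\setminus Z$. By hypothesis (3), $h$ is harmonic on $G$. We have $W\leq h$, with equality on $Q$ and on $G\setminus\Omega$.

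By \eqref{eq:strict}, Proposition~\ref{prop:tunnel} applies with $O=(G\cap\Omega)\setminus Q$. The function $V=V_1$ satisfies $V\geq W\geq F$. It equals $W$ off $G$ and wherever $W=h$. Hence $V=F$ outside $\Omega$, and $V$ is harmonic in the interior of $Q$. As $|\partial\Omega|=0$, this gives $|S|<\varepsilon$. The other assertions follow from Proposition~\ref{prop:tunnel}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
If $K$ is a ball, a point mass is a skeleton. Otherwise write $K=\bigcap_{j=1}^m\overline{D_j}$ with no redundant term. For each $j$ there is a point of $\bigcap_{k\neq j}\overline{D_k}$ outside $\overline{D_j}$. The segment joining it to a point of $\Omega$ crosses $\partial D_j$ at a point $b_j$ that lies in every other $D_k$. So each $D_j$ defines a face.

Let $h_j=h_{D_j}$, and let $W_0$ be $\min_jh_j$ in $\Omega$ and $U$ elsewhere. This function is finite because $K$ is not a ball. It is continuous because all $h_k\geq1$ and $h_j$ tends to $1$ on $\partial K\cap\partial D_j$. Near a point of $\partial K$ that lies on $\partial D_j$ only, the minimum is attained by $h_j$ alone, so $W_0$ is harmonic there. In particular the $h_j$ are distinct. The remaining points of $\partial K$ form a closed polar set, so $W_0$ is superharmonic by (ii).

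Let $\tau$ solve $-\Delta\tau=1$ in $\Omega$ with zero boundary values, and extend it by zero. If $d$ is the diameter of $K$ and $\ell$ is the distance to a supporting hyperplane, then $\tau\leq\ell(d-\ell)/2$ in $\Omega$. Hence $\tau\leq d\cdot\dist(\cdot,\partial\Omega)$. On the other hand, $h_j-1$ is positive and superharmonic in the ball or half-space $D_j$. On $\Omega$ it is therefore at least a positive multiple of $\dist(\cdot,\partial D_j)$, and so of $\dist(\cdot,\partial\Omega)$.

Thus $F=U+c\tau\leq W_0$ for small $c>0$. Outside $\Omega$ the function $F$ is touched from above by $W_0$, so it is superharmonic by Lemma~\ref{lem:touch}. Let $V$ be given by Proposition~\ref{prop:small}. Since $\R^n\setminus K$ is connected, so is $\R^n\setminus S$. By Lemma~\ref{lem:extension}, $-\Delta V$ is the required skeleton. \qed

\subsection{Proof of Theorem~\ref{thm:mother}}
Let $H_1,\dots,H_m$ be the hyperplanes spanned by the facets of $\Omega$, and put $q_j=\frac12\dist(\cdot,H_j)^2$. Set
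\[
F=U^\Omega,\qquad h_j=F+q_j,\qquad W_0=F+\one_\Omega\min_jq_j.
\]
Since $\Delta q_j=1$, each $h_j$ is harmonic in $\Omega$. The function $W_0$ is continuous. Near a boundary point that lies on $H_j$ only, it equals $F+\one_\Omega q_j$. This is harmonic, because $q_j$ and $\nabla q_j$ vanish on $H_j$. The other boundary points form a closed polar set, so $W_0$ is superharmonic.

Let $V$ be given by Proposition~\ref{prop:small}, and put $\mu=-\Delta V$. As $V$ tends to $0$ at infinity, $V=U^\mu$, and the theorem follows. \qed

\section{The Domination and Continuation Conditions}

\subsection{Two rigid situations}
We first show that the flexibility used above disappears in the plane, and also when the support is required to have volume zero. In the plane, a skeleton is defined in the same way with the logarithmic kernel.

\begin{proposition}\label{prop:plane}
Let $K\subseteq\C$ be a convex body whose boundary consists of a segment and an arc with no analytic subarc. Then $K$ has no electrostatic skeleton.
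\end{proposition}

\begin{proof}
Let $g$ be the exterior Green's function with pole at infinity. A skeleton gives a superharmonic function $V$ that equals $-g$ outside $K$ and is harmonic off $S$. Near a point of $\partial K\setminus S$, the boundary lies in the zero set of a nonconstant harmonic function. Such a point must be interior to the segment.

Since $\C\setminus S$ is connected, each component of $\Omega\setminus S$ has a boundary point in $\partial K\setminus S$. Hence $V(z)=g(z^*)$ on $\Omega\setminus S$, where $z^*$ is the mirror image of $z$ in the line of the segment. A connected plane set with more than one point is non-thin at every point of its closure \cite[Section~3.8]{R}. So at every point, $V$ equals its lower limit along $\C\setminus S$. It follows that $V(z)=g(z^*)$ throughout $\Omega$.

Let $y\in\partial K$ lie off the line of the segment. At $y$, the function $V$ has a positive limit from $\Omega$ and the limit $0$ from the exterior. Also $V(y)\leq0$ by lower semicontinuity. As $\Omega$ has positive density at $y$, this contradicts the mean value inequality.
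\end{proof}

For a convex polytope $K$, let $h_j$ and $W_0$ be as in the proof of Theorem~\ref{thm:small}. Lundberg and Ramachandran \cite{LR} proved that $-\Delta W_0$ is a skeleton when $K$ is a simplex. The next statement is the corrected form of their uniqueness assertion.

\begin{proposition}\label{prop:null}
Let $K$ be a convex polytope for which $-\Delta W_0$ is a skeleton. Then it is the only skeleton of $K$ whose support has volume zero.
\end{proposition}

\begin{proof}
Let $V$ be the potential of any skeleton, with support $S$. A component $C$ of $\Omega\setminus S$ has a boundary point in $\partial K\setminus S$. Since $\Omega$ is convex, $C$ then contains a half-ball centered at a point $y\notin S$ in the relative interior of some facet, say the $j$-th. By unique continuation, $V=h_j$ on $C$.

Now assume $|S|=0$. Then $\nabla V\in\{\nabla h_1,\dots,\nabla h_m\}$ almost everywhere in $\Omega$, so $V$ is locally Lipschitz there by (i). Consequently $V(x)\in\{h_1(x),\dots,h_m(x)\}$ for every $x\in\Omega$.

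Let $C_0$ be a component of $\Omega\setminus\supp\Delta W_0$, and take $j$ and $y$ as in the first paragraph, applied to $W_0$. For $k\neq j$, the harmonic function $h_k-h_j$ is nonnegative on $C_0$ and has a positive limit at $y$. It is therefore positive on $C_0$. So $\{V=h_j\}$ is both open and closed in $C_0$.

If this set were empty, we would have $V\geq1+\delta$ on a half-ball at $y$, for some $\delta>0$. But $V(y)=1$ by Lemma~\ref{lem:extension}, and $V$ tends to $1$ from the other side. This contradicts the mean value inequality. Hence $V=W_0$ on every $C_0$, and so almost everywhere.
\end{proof}

\subsection{Necessity}
We return to the notation of Section~\ref{sec:structural}. In the plane, the device of gluing an interior Green potential to the exterior potential was used by Gardiner and Pommerenke \cite{GP}. Saff and Stylianopoulos \cite{SS} used it to exclude interior mass in regions with an inward corner.

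\begin{lemma}\label{lem:necessity}
If $K$ has an electrostatic skeleton, then it satisfies the domination and continuation conditions.
\end{lemma}

\begin{proof}
Let $V$ be the potential of the skeleton and let $G=\R^n\setminus S$. This set is open, dense and connected, and $h=V|_G$ is harmonic and nonconstant. By Lemma~\ref{lem:extension}, $V-1\geq0$ on $\Omega_j$. It does not vanish identically there, because $G$ meets $\Omega_j$. So it is positive, and (iv) gives $V\geq1+c_j\gamma_j$ on $\Omega_j$. This proves \eqref{B}.

The function $g_j$ is bounded away from its pole, so $g_j\leq M\gamma_j$ near $\partial\Omega_j$ for some $M$. By Lemma~\ref{lem:extension}, $V$ touches $U+(c_j/M)g_j$ from above at each point of $\partial\Omega_j$. The latter function is lower semicontinuous, and it is superharmonic off $\partial\Omega_j$. Lemmas~\ref{lem:touch} and \ref{lem:glue} now give \eqref{A}.
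\end{proof}

\subsection{Exterior balls}

\begin{lemma}\label{lem:ball}
Suppose there is $r>0$ such that every point of $\partial K$ lies on the boundary of an open ball of radius $r$ disjoint from $K$. Then $K$ satisfies the domination condition.
\end{lemma}

\begin{proof}
Let $x\in\partial K$, let $B(z,r)$ be the corresponding ball, and put
\[
\beta(y)=r^{2-n}-|y-z|^{2-n}.
\]
The constants below do not depend on $x$. There is $\theta>0$ such that $U\leq1-\theta$ at distance at least $r/2$ from $K$. The maximum principle on the shell $r/2<|y-z|<r$ gives $U\leq1+c\beta$ there, for some $c>0$.

Fix $j$, and choose $\rho$ with $B(a_j,2\rho)\subseteq\Omega_j$. On $\partial B(a_j,\rho)$ the function $g_j$ is bounded and $\beta\geq r^{2-n}-(r+\rho)^{2-n}$. Since $\beta$ is positive and harmonic in $\Omega_j$, we get $g_j\leq C_j\beta$ on $\Omega_j\setminus B(a_j,\rho)$.

Outside $B(z,r)$ we have $U\leq1$ and $\beta\geq0$. Altogether, the harmonic function $1+c\beta$ touches $U+(c/C_j)g_j$ from above at $x$. Lemmas~\ref{lem:touch} and \ref{lem:glue} finish the proof.
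\end{proof}

\section{Building the Skeleton}
Assume that $K$ satisfies both conditions, with data $G$ and $h$. We may use the same constants $c_j\leq1$ in \eqref{A} and \eqref{B}. To apply Proposition~\ref{prop:tunnel}, we will move part of the equilibrium charge into $\Omega$. The new charge must have positive density up to the places where $G$ crosses $\partial K$, so we first arrange that $\partial K$ is smooth at those places.

\subsection{Smooth entrances}
By continuity and \eqref{B},
\begin{equation}\label{eq:levels}
G\setminus K=\{h<1\},\qquad G\cap\partial K=\{h=1\},\qquad G\cap\Omega=\{h>1\}.
\end{equation}
Let $G'$ be obtained from $G$ by deleting the points of $G\cap\partial K$ at which $\nabla h=0$.

\begin{lemma}\label{lem:entrance}
The set $G'$ is open, dense and connected. Near each point of $G'\cap\partial K$, the boundary of $K$ is a smooth hypersurface with a single $\Omega_j$ on one side and $\R^n\setminus K$ on the other.
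\end{lemma}

\begin{proof}
We have deleted a relatively closed, nowhere dense set, so $G'$ is open and dense. The last assertion follows from \eqref{eq:levels} and the implicit function theorem.

The set $G'\setminus\Omega$ lies between $\R^n\setminus K$ and its closure, so it is connected. It remains to show that each component $C$ of $G\cap\Omega$ has a boundary point in $G'\setminus\Omega$. Since $G$ is connected, there is $y\in\partial C\cap G$. Take $z\in C$ so close to $y$ that $\overline B(z,|z-y|)\subseteq G$, and let $x$ be a point of $\partial C$ nearest to $z$. Then $x\in G$ and $h(x)=1$, while $h>1$ on $B(z,|z-x|)$. Hopf's lemma gives $\nabla h(x)\neq0$.
\end{proof}

\subsection{Moving charge inside}

\begin{lemma}\label{lem:inside}
There is a superharmonic function $W$ on $\R^n$ such that
\begin{enumerate}[(a)]
\item $W=U$ outside $\Omega$, and $1\leq W\leq1+\frac12c_j\gamma_j$ on $\Omega_j$,
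\item for every open $A\Subset G'$ there is $\delta>0$ with $-\Delta W\geq\delta$ on $A\cap\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Omega$ is empty, take $W=U$. Otherwise let $x\in G'\cap K$. We claim that there are a ball $B$ about $x$, an index $j$ with $B\cap\Omega\subseteq\Omega_j$, a number $\delta>0$, and a superharmonic function $\Phi$ on $\Omega_j$ such that
\[
0\leq\Phi\leq\gamma_j,\qquad-\Delta\Phi\geq\delta\quad\text{on }B\cap\Omega.
\]

If $x\in\Omega_j$, take $B\Subset\Omega_j$ and let $\Phi$ be a small multiple of the Green potential of Lebesgue measure on $B$. Then $\Phi\leq\gamma_j$ on $\overline B$, and hence on $\Omega_j$ by (v).

If $x\in\partial K$, take $j$ from Lemma~\ref{lem:entrance} and put $\Phi=\gamma_j-\frac12\gamma_j^2$. The function $s-\frac12s^2$ is increasing and concave on $[0,1]$, so $\Phi$ is superharmonic. Near $x$, the function $\gamma_j=g_j$ is positive and harmonic in $\Omega_j$, and it vanishes on the smooth boundary. It is therefore smooth up to the boundary, and its gradient at $x$ is nonzero by Hopf's lemma. Since $-\Delta\Phi=|\nabla g_j|^2$ in $\Omega_j$ near $x$, the claim follows.

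Extend $\Phi$ by zero. Then $U+c_j\Phi$ is lower semicontinuous, and it is superharmonic in $\Omega_j$. Outside $\Omega_j$ it is touched from above by $U+c_jg_j$, which is superharmonic by \eqref{A} and Lemma~\ref{lem:glue}. So $U+c_j\Phi$ is superharmonic on $\R^n$.

Cover $G'\cap K$ by a sequence of these balls, with indices $j(k)$ and functions $\Phi_k$, and set
\[
W=\tfrac12U+\sum_{k\geq1}2^{-k-1}\big(U+c_{j(k)}\Phi_k\big).
\]
This is a bounded sum of positive superharmonic functions, so it is superharmonic. It satisfies (a). If $A\Subset G'$, then finitely many of the balls cover $\overline A\cap K$, which gives (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Necessity is Lemma~\ref{lem:necessity}. For sufficiency, take $W$ from Lemma~\ref{lem:inside}. By \eqref{B} and \eqref{eq:levels}, we have $W<h$ on $G'\cap\Omega$ and $W=h$ on $G'\setminus\Omega$. So Proposition~\ref{prop:tunnel} applies on $G'$ with $O=G'\cap\Omega$.

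The resulting functions $V_t$ are superharmonic and equal $U$ outside $K$. The sets $S_t$ are nowhere dense, and their complements are connected by Lemma~\ref{lem:entrance}. By Lemma~\ref{lem:extension}, each measure $-\Delta V_t$ is an electrostatic skeleton.

Suppose that $\Omega\neq\emptyset$. The function $P$ is finite almost everywhere and positive on a dense open set. So there is $x\in G'\cap\Omega$ with $0<P(x)<\infty$. For all small $t$ we have $V_t(x)=W(x)+tP(x)$, so these skeletons are pairwise distinct.

Finally, let $x\in\Omega_j\setminus S_t$. The function $V_t$ is continuous at $x$ and equals $h$ on a dense set. By \eqref{B} and Lemma~\ref{lem:inside},
\[
1+c_j\gamma_j(x)\leq V_t(x)\leq1+\tfrac12c_j\gamma_j(x)+tP(x).
\]
Hence
\[
\Omega\setminus S_t\subseteq\bigcup_j\big\{x\in\Omega_j:tP(x)\geq\tfrac12c_j\gamma_j(x)\big\}.
\]
As $t\downarrow0$, the sets on the right decrease to a subset of $\{P=\infty\}$, which has volume zero. Thus $|\Omega\setminus S_t|\to0$. \qed

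\subsection{Proof of Theorem~\ref{thm:face}}
The set $K$ is regular, its interior $\Omega$ is connected, and it satisfies the domination condition by Lemma~\ref{lem:ball}. Let $D$ define a face, and let $B$ be a small ball, centered on $\partial D$, in which $K$ and $\overline D$ agree. Put
\[
G=(\R^n\setminus K)\cup B\cup\Omega,
\]
with the center of $D$ removed if $D$ is a ball whose center lies in $\Omega$. This set is open, dense and connected. By Section~\ref{sec:reflection}, the function equal to $h_D$ on $G\cap\Omega$ and to $U$ on $G\setminus\Omega$ is harmonic on $G$. Since $h_D-1$ is positive and superharmonic in $\Omega$, fact (iv) gives \eqref{B}. Theorem~\ref{thm:main} now applies. \qed

\end{document}
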